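# Rapid mixing of the rewriting chain over words in a hyperbolic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the words of length $L$ that represent a given element $g$ of a hyperbolic group. We show that random local rewriting of these words mixes in time polynomial in $L$, provided that $g$ has word length at most $(1-\varepsilon)L$ and the rewriting window is a large enough constant. Hyperbolic groups are the groups with linear Dehn function. We also give a group with quadratic Dehn function for which the same chain needs exponential time.

## 1. Introduction

Two words represent the same element of a finitely presented group exactly when local substitutions lead from one to the other. The number of substitutions needed in the worst case is measured by the *Dehn function*. It is linear precisely for the *hyperbolic* groups, and it cannot be subquadratic for any other group [Gro87, Bow95].

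Performing the substitutions at random gives a Markov chain. Let $\Gamma$ be a group with a finite symmetric generating set $S$ that contains the identity $1$. Write $\|g\|$ for the word length of $g\in\Gamma$. The *sector* $\Omega_{L,g}$ is the set of words in $S^L$ with product $g$. The *rewriting chain* with window $r$ picks $r$ consecutive positions uniformly at random, and overwrites them with a uniformly random word of length $r$ that has the same product.

Balasubramanian, Gopalakrishnan, Khudorozhkov and Lake [BGKL24] proposed such dynamics as a general framework for spin chains with local constraints. They bounded the mixing time of a sector from below in terms of the square of the Dehn function, and predicted that this bound is generically attained. In particular, they expected groups with at most quadratic Dehn function to thermalise generically no more slowly than ordinary systems with a conserved charge.

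Even the qualitative question behind this prediction was open: *does a small Dehn function force polynomial mixing?* To our knowledge, no polynomial upper bound was known for any one-ended hyperbolic group, such as the fundamental group of a surface of genus two.

We answer the question. A linear Dehn function is enough.

**Theorem 1.** *Let $\Gamma$ be a hyperbolic group, let $S\ni 1$ be any finite symmetric generating set, and let $\varepsilon\in(0,1]$. There is an $r_0$ such that for every $r\ge r_0$ there is a $C$ with the following property. For all large $L$ and all $g$ with $\|g\|\le(1-\varepsilon)L$, the rewriting chain on $\Omega_{L,g}$ with window $r$ is irreducible, and its relaxation time and mixing time are at most $L^C$.*

A quadratic Dehn function is not enough.

**Theorem 2.** *There are a group $\Gamma$ with quadratic Dehn function, a finite symmetric generating set $S\ni1$, and sectors $\Omega_{L,g}$ with $L\to\infty$ and $\|g\|=\frac{50}{51}L$, such that the following holds for every large enough fixed $r$. Any two words of the sector are joined by $O(L^2)$ moves of the rewriting chain, yet its mixing time is $2^{\Omega(L)}$.*

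Theorem 1 includes the identity sector. A typical word has about $L/|S|$ identity letters, so for $\varepsilon<1/|S|$ the sectors covered contain all but an exponentially small fraction of $S^L$.

The theorem is also a statement about quantum spin chains. Let $\Pi_i$ be the orthogonal projection that averages over the rewritings of the $i$th window. In each sector covered, the frustration-free Hamiltonian $\sum_i(I-\Pi_i)$ has a unique ground state and a gap of at least $L^{-C}$.

### 1.1. Technical overview

We use canonical paths. To travel from one closed path in the Cayley graph to another, we contract the first while growing the second. Dehn's algorithm provides many ways to contract. The difficulty is to choose one that does not send too large a share of all words through a single intermediate word.

Our choice comes from a lattice path. The distances from the identity along a closed path form a Motzkin path, whose recursive decomposition is a binary tree. We contract the nodes of this tree recursively, always treating the *taller* child first.

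Suppose we see an intermediate word and climb from the active node to the root. At the $i$th step, the sibling is either still present or has been contracted. In the second case its height was at least $i$. We prove that subtrees of height at least $i$ have total weight $O(1/i)$ under the critical weighting of paths (Theorem 11). All possible histories together therefore cost a factor $\prod_{i\le L}(1+O(1/i))$, which is polynomial.

For a general $g$, we cut both words into pieces along a geodesic to $g$, and exchange the pieces using the contraction. A mountain climbing argument schedules the exchanges so that the length changes by only $O(\log L)$, and only $O(1)$ cuts are in use at any time.

### 1.2. Related work

Inverse polynomial gaps are known for the Motzkin chain [BCMNS12], its coloured version [MS16], the Fredkin chain [Mov18] and the pair-flip chain [CN18]. The last is a rewriting chain for a free product of groups of order two. These results rest on exact bracket structures, which a general hyperbolic group does not have. For local dynamics of lattice paths in $\mathbb Z$ and $\mathbb Z^d$, see [Wil04, CS17].

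Exponential lower bounds for hyperbolic groups and the pair-flip chain appear in [WBHLCY25, HCL24]. They concern the motion *between* sectors when a bath is attached to the boundary. A different chain on trivial words is used to estimate cogrowth [ERJ15], and obstacles to its convergence are discussed in [ER16].

Our analytic input is due to Gouëzel [Gou14]. The recursion that turns a bound on size into a bound on height is adapted from Kozma and Nachmias [KN09]. Complementary encodings go back to Jerrum and Sinclair [JS89], and Morris and Sinclair [MS04] balance the order of exchanges to respect a linear constraint. Anand, Feng, Freifeld, Guo, Jerrum and Wang [AFFGJW24] decode a recursive sequence of flips by climbing through the arcs above the active position. Their moves lose no information. Ours erase subtrees, so we have to sum over what was erased.

### 1.3. Open problems

We do not determine the exponent in Theorem 1, and our value depends on $\Gamma$, $S$, $\varepsilon$ and $r$. Is there an absolute bound on it? We also do not treat short windows, or sectors with $\|g\|=(1-o(1))L$.

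The sectors in Theorem 2 are specially chosen. It would be interesting to know whether a group with quadratic Dehn function can have an identity sector that is connected and mixes exponentially slowly.

## 2. Markov chains and canonical paths

We refer to [LP17] for background. Put $\sigma=|S|$, and let $P$ be the transition matrix of the rewriting chain on $\Omega=\Omega_{L,g}$. We call its transitions *window moves*. The matrix $P$ is an average of orthogonal projections. Hence it is symmetric and positive semidefinite, and the uniform distribution is stationary. Every non-zero entry is at least $1/(L\sigma^r)$.

The relaxation time $t_{\rm rel}$ is the inverse of the spectral gap. The mixing time $t_{\rm mix}$ is the first time at which the total variation distance to the uniform distribution is at most $1/4$ from every start. By [LP17, Theorem 12.4],
$$t_{\rm mix}\le\lceil t_{\rm rel}\log(4|\Omega|)\rceil=O(L\,t_{\rm rel}).\tag{1}$$

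For our chain, the canonical path bound reads as follows.

**Theorem 3** ([Sin92]). *Suppose that every ordered pair of words in $\Omega$ is joined by a sequence of at most $\ell$ window moves, and that no word lies on more than $B|\Omega|$ of these sequences. Then $t_{\rm rel}\le L\sigma^r\ell B$.*

For the lower bound we use the bottleneck inequality [LP17, Theorem 7.4]. If $0<|A|\le|\Omega|/2$, and $\partial A$ is the set of words in $A$ that have a window move out of $A$, then
$$t_{\rm mix}\ge\frac{|A|}{4|\partial A|}.\tag{2}$$

## 3. Hyperbolic groups and their paths

Until the end of Section 5, the group $\Gamma$ is hyperbolic. Fix an integer $\delta\ge1$ such that each side of a geodesic triangle in the Cayley graph lies within $\delta$ of the other two. Each side of a geodesic quadrilateral then lies within $2\delta$ of the other three.

We write $d$ for the word metric, and fix a geodesic $[a,b]$ for every pair of vertices. The constant $C$ may change from line to line. It depends only on $\Gamma,S,\varepsilon,r$, as do the constants in $O(\cdot)$. A constant $C_M$ may also depend on $M$.

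### 3.1. Words and shortenings

A word $x$ has length $|x|$ and *value* $\bar x\in\Gamma$. Once a starting vertex is chosen, it is the same thing as a path, which pauses at each letter $1$. The default starting vertex is $1$. A *loop* is a word of value $1$.

A word $a$ is *geodesic* if $|a|=\|\bar a\|$. A *shortening* takes a non-geodesic subword of length $j\le r$ and substitutes a word of length exactly $j-1$ with the same value. Such a word exists because $1\in S$. A word is *tight* if it admits no shortening.

**Fact 4** ([BH99, III.H.1.6, 1.13 and 1.14]).

(a) *If a geodesic and a path of length $\ell\ge1$ have the same endpoints, then every vertex of the geodesic is within $\delta\log_2\ell+1$ of a vertex of the path.*

(b) *There is an $r_0=r_0(\delta,\varepsilon)\ge2$ such that for $r\ge r_0$, every tight word $c$ satisfies $\|\bar c\|\ge(1-\varepsilon/2)|c|-2\delta$, and the only tight loop is the empty word.*

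Part (b) holds because a tight word is a $k$-local geodesic for $k=r-1$. When $k>8\delta$, such a path is a $\big(\frac{k+4\delta}{k-4\delta},2\delta\big)$-quasi-geodesic, and it is closed only if it is constant.

From now on, $r\ge r_0$ is fixed. In particular,
$$\|\bar c\|\ge |c|/2-2\delta\qquad\text{for every tight word }c.\tag{3}$$

The hypothesis on $\|g\|$ is used only in the next lemma, which frees some space by altering a short stretch of the word.

**Lemma 5.** *There is a constant $A$ with the following property. If $|x|=L$, $\|\bar x\|\le(1-\varepsilon)L$ and $1\le k\le L/A$, then some subword of $x$ of length at most $Ak$ admits $k$ successive shortenings.*

*Proof.* Put $M=\lceil4r+8\delta/\varepsilon\rceil k$ and $A=4M/k$. Suppose that there is no such subword. Cut $x$ into blocks with lengths between $M$ and $2M$. Shorten each block until it is tight, obtaining $c_1,c_2,\dots$. Each block loses fewer than $k$ letters.

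Next, for each $i$ separately, shorten $c_ic_{i+1}$ until it is tight. This also takes fewer than $k$ steps. No step lies entirely within the untouched prefix of $c_i$, or entirely within the untouched suffix of $c_{i+1}$. So only the last $rk$ letters of $c_i$ and the first $rk$ letters of $c_{i+1}$ are affected.

Since $M-k-2rk\ge r$, the stretches affected at different junctions are at least $r$ letters apart. Doing the shortenings at all junctions therefore produces a tight word $c$ with $\bar c=\bar x$ and
$$|c|>L-2kL/M\ge(1-\varepsilon/4)L.$$
By Fact 4(b), $\|\bar x\|>(1-3\varepsilon/4)L-2\delta\ge(1-\varepsilon)L$, which is a contradiction. ∎

### 3.2. Critical weights

From here to the end of Section 5.1 we assume that $\Gamma$ is non-elementary, that is, not virtually cyclic.

Let $\rho\in(0,1)$ be the radius of convergence of $\sum_n|\Omega_{n,1}|z^n$. A path $x$ has *weight* $w(x)=\rho^{|x|}$, and the weight of a set of paths is the sum of their weights. We state Gouëzel's results for the uniform measure on $S$.

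**Theorem 6** ([Gou14, Theorem 1.1, Lemmas 2.5 and 2.6]).

(a) *$|\Omega_{n,1}|\rho^n=\Theta\big((n+1)^{-3/2}\big)$.*

(b) *The paths between any two given vertices have weight at most $C$.*

(c) *Let $o$ be a vertex on a geodesic from $a$ to $b$. For every $M\ge1$ and every $k$, the paths from $a$ to $b$ that stay at distance at least $k$ from $o$ have weight at most $C_MM^{-k}$.*

The bound proved in [Gou14] for (c) is doubly exponential for large $k$. Bounded and negative $k$ are covered by (b).

To discount long paths, for real $m\ge1$ put $w_m(x)=w(x)e^{-|x|/m}$. Let $G_m(a,b)$ be the total $w_m$-weight of the paths from $a$ to $b$. It is symmetric in $a$ and $b$. Counting loops with a marked time gives
$$\sum_{c\in\Gamma}G_m(a,c)^2=\sum_n(n+1)|\Omega_{n,1}|\rho^ne^{-n/m}\le C\sqrt m.\tag{4}$$
Put $\kappa=e/\rho$. Following a geodesic, or attaching geodesics to both ends of a path, gives
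$$G_m(a,c)\ge\kappa^{-d(a,c)},\qquad G_m(a',c')\le\kappa^{d(a,a')+d(c,c')}G_m(a,c).\tag{5}$$

We need a relative form of Theorem 6(c). The argument with growing balls is in the style of the proofs of Ancona's inequality, as in [GL13].

**Lemma 7.** *Let $k\ge1$ be an integer, and let $o$ be a vertex of $[a,c]$ with $d(a,o)\le3k$. For every $M\ge 1$, the paths from $a$ to $c$ that stay at distance at least $k$ from $o$ have $w_m$-weight at most $C_MM^{-k}G_m(a,c)$.*

*Proof.* Put $k_j=2^jk$ and $o_0=o$. For $j\ge1$, let $o_j$ be the vertex of $[a,c]$ at distance $\min\{3k_j,d(a,c)\}$ from $a$. Let $B_j$ be the open ball of radius $k_j$ about $o_j$. Classify the paths by the least $j$ for which they meet $B_j$. This index exists and is at least $1$.

Put $M'=2M(\sigma\kappa^5)^2$, and let $\psi_j=C_{M'}(M')^{-k_{j-1}}$ be the bound of Theorem 6(c) for avoiding $B_{j-1}$.

If $d(a,c)<3k_j$, then class $j$ has weight at most $\psi_j\le\kappa^{3k_j}\psi_jG_m(a,c)$.

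Otherwise $d(o_{j-1},o_j)\ge k_{j-1}+k_j$, so $B_{j-1}$ and $B_j$ are disjoint. Cut a path of class $j$ at its first vertex $v$ in $B_j$. There are at most $\sigma^{k_j}$ choices of $v$. The first part, followed by $[v,o_j]$, is a path from $a$ to $o_j$ that avoids $B_{j-1}$. So the first parts have weight at most $\kappa^{k_j}\psi_j$. By (5), the second parts have $w_m$-weight at most $\kappa^{4k_j}G_m(a,c)$.

In both cases, class $j$ contributes at most
$$(\sigma\kappa^5)^{k_j}\psi_jG_m(a,c)=C_{M'}(2M)^{-k_{j-1}}G_m(a,c).$$
Summing over $j$ proves the lemma. ∎

### 3.3. Arches

Call $\|a\|$ the *level* of the vertex $a$. Each step of a path is an up-step $\nearrow$, a flat step $\rightarrow$ or a down-step $\searrow$, according to the change of level.

**Definition 8** (arch). An *arch* is a path that ends at the level where it starts and never goes below that level.

A loop started at $1$ is an arch. In general, the endpoints of an arch are different vertices. Cutting at the first return to the initial level writes a non-empty arch uniquely as
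$$\rightarrow B\qquad\text{or}\qquad\nearrow A\searrow B,$$
where $A$ and $B$ are possibly empty arches. We call them its *children*. Repeating the decomposition gives a tree. The *height* of an arch is the height of this tree: it is $0$ for an empty arch, and otherwise one more than the largest height of a child.

Let $G_m^+(a,c)$ be the $w_m$-weight of the paths from $a$ to $c$ that never go below level $\|a\|$.

**Lemma 9.** *Let $\|a\|=\|b\|$ and $k=d(a,b)$. Let $o$ be the vertex of $[a,b]$ at distance $\lfloor k/2\rfloor$ from $a$, and let $M\ge1$.*

(a) *If there is an arch of length at most $n$ from $a$ to $b$, then $k=O(\log(n+2))$.*

(b) *The arches from $a$ to $b$ have weight at most $C_MM^{-k}$.*

(c) *If $[a,c]$ passes within $2\delta$ of $o$, then $G_m^+(a,c)\le C_MM^{-k}G_m(a,c)$. The same holds with $b$ in place of $a$.*

*Proof.* The vertex $o$ is within $\delta$ of a point $p$ on $[1,a]$ or $[1,b]$. The distance from $p$ to the far end of that geodesic is at least $(k-1)/2-\delta$. Hence $\|o\|\le\|a\|-k/2+2\delta+1$. It follows that every vertex of level at least $\|a\|$ is at distance at least $k/2-2\delta-1$ from $o$. Now (a) follows from Fact 4(a), and (b) from Theorem 6(c).

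Part (c) is trivial for bounded $k$. For large $k$, apply Lemma 7 with radius $\lceil k/4\rceil$ to a vertex of $[a,c]$ within $2\delta$ of $o$. ∎

## 4. The weight of tall arches

Put $Q=\sigma^2\kappa^3$. We first bound the weight of long arches, and of arches with a sub-arch cut out.

**Lemma 10.** *Let $\|a\|=\|b\|$, $k=d(a,b)$ and $m\ge1$.*

(a) *The arches from $a$ to $b$ of length more than $m$ have weight at most $CQ^{-k}m^{-1/2}$.*

(b) *We have*
$$\sum_{a',b'\in\Gamma}G_m^+(a,a')\,G_m^+(b,b')\,Q^{-d(a',b')}\le C\big(Q^{-k}\sqrt m+\sigma^{4k}\big).$$

*Proof.* We begin with (b). Write $k'=d(a',b')$, and take $o$ as in Lemma 9. By (5),
$$G_m(a,a')G_m(b,b')\le\kappa^{k+k'}G_m(a,a')^2.$$
Given $a'$ and $k'$, there are at most $\sigma^{k'}$ choices of $b'$. So (4) gives, for every integer $j\ge0$,
$$\sum_{a',b':\,k'\ge j}G_m(a,a')G_m(b,b')Q^{-k'}\le C\kappa^k(\sigma\kappa/Q)^j\sqrt m.\tag{6}$$
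We divide the terms of (b) into three groups.

1. The terms for which $[a,a']$ or $[b,b']$ passes within $2\delta$ of $o$. By Lemma 9(c) with $M=\kappa Q$, and (6) with $j=0$, they contribute at most $CQ^{-k}\sqrt m$.
2. The other terms with $k'\ge2k$. By (6), they contribute at most $C(\sigma^2\kappa^3/Q^2)^k\sqrt m=CQ^{-k}\sqrt m$.
3. The remaining terms. In the quadrilateral $a,a',b',b$, the vertex $o$ must be within $2\delta$ of $[a',b']$. Thus $a'$ and $b'$ are within $2k+2\delta$ of $o$. There are at most $C\sigma^{4k}$ such terms, and each is bounded by Theorem 6(b).

This proves (b).

Triangles are $\delta$-slim, so every term with $a'=b'$ is in the first group. An arch whose length lies in $(m,2m]$ can be cut in more than $m$ places, and it satisfies $w\le e^2w_m$. These arches therefore have weight at most
$$\frac{e^2}{m}\sum_cG_m^+(a,c)G_m^+(b,c)\le CQ^{-k}m^{-1/2}.$$
Adding this bound over $m,2m,4m,\dots$ proves (a). ∎

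For an integer $h\ge0$, define
$$U(h)=\sup_{\|a\|=\|b\|}Q^{d(a,b)}\cdot w\big(\text{arches from $a$ to $b$ of height at least $h$}\big).$$
This function is non-increasing, and $U(0)$ is finite by Lemma 9(b).

**Theorem 11.** $U(h)\le C/(h+1)$.

The exact power of $h$ matters here. A bound of $h^{-0.99}$ would give only a stretched exponential estimate in Section 5.

*Proof.* Let $\theta>0$ be a small constant to be chosen. Take $h\ge1/\theta$ and put $m=\theta^2h^2$. Fix $a$ and $b$ on the same level, let $k=d(a,b)$, and let $W$ be the weight of the arches from $a$ to $b$ of height at least $2h$.

If $(\sigma^4Q)^k>\sqrt h$, then Lemma 9(b) with $M=Q(\sigma^4Q)^2$ gives $Q^kW\le C/h$.

Suppose instead that $(\sigma^4Q)^k\le\sqrt h$. By Lemma 10(a), the arches longer than $m$ contribute at most $C/(\theta h)$ to $Q^kW$. Let $W'$ be the weight of the other arches counted by $W$.

Each of these has at least $h$ nodes of height at least $h$, on a longest branch of its tree. Each such node gives a different factorisation of the arch as $p\,y\,q$, where $y$ is an arch of height at least $h$, say from $a'$ to $b'$. The paths $p$ and $q$ never go below level $\|a\|$, and $w(p)w(q)\le e\,w_m(p)w_m(q)$. For given $a'$ and $b'$, the choices of $y$ have weight at most $U(h)Q^{-d(a',b')}$. Lemma 10(b) now gives
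$$h\,Q^kW'\le C\,U(h)\big(\sqrt m+(\sigma^4Q)^k\big)\le C\,U(h)\big(\theta h+\sqrt h\big),$$
where $C$ does not depend on $\theta$.

Choose $\theta$ so that $C\theta\le1/8$. Then there are constants $h_0$ and $C'$ such that
$$U(2h)\le\tfrac14U(h)+C'/h\qquad\text{for all }h\ge h_0.$$
Hence $hU(h)$ is bounded along $h=2^jh_0$. Monotonicity gives the bound for all $h$. ∎

## 5. Canonical paths for the rewriting chain

An *edit of size $k$* substitutes a word of length at most $k$ for a subword of length at most $k$. It is a *replacement* if the two have the same value. We will often use the following count:
$$\text{from a word of length $O(L)$, only $L^{O(1)}$ words can be reached by $O(1)$ edits of size $O(\log L)$.}\tag{7}$$
We first join words by replacements, and then simulate the replacements by window moves.

### 5.1. Contract a loop

Let $x$ be a loop of length $n$, and form its tree of arches. We run the following procedure at the root. The tree and its heights always refer to the original loop.

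> **Contract**$(v)$
> 1. Run **Contract** on the children of $v$ in order of decreasing height, taking the left child first in case of a tie.
> 2. Apply shortenings, chosen by any fixed rule, to the subword that now occupies the place of $v$, until that subword is tight.

By Fact 4(b), the final word is empty. Each shortening removes one letter, so we obtain loops
$$x=x^{(n)},\ x^{(n-1)},\ \dots,\ x^{(0)},\qquad |x^{(j)}|=j.$$

The next lemma says that, up to a polynomial factor, the information erased by $n-j$ shortenings fits into a loop of length $n-j$.

**Lemma 12** (encoding). *For $0\le j\le n$ and every loop $z$ of length $j$,*
$$\big|\{x\in\Omega_{n,1}:x^{(j)}=z\}\big|\le(n+2)^C\,|\Omega_{n-j,1}|.$$

*Proof.* We may assume that $j<n$. By Theorem 6(a), it is enough to show that the sum of $w(x)/w(z)$ over these loops $x$ is at most $(n+2)^C$.

For such an $x$, let $v_0$ be the node whose step 2 produced $z$. Let $v_1,\dots,v_p$ be its ancestors, ending at the root, so that $p\le n$. Let $I_i$ be the time interval of $z$ that occupies the place of $v_i$, and put
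$$R_i=w(v_i)/w(z|_{I_i}).$$
Then $R_p=w(x)/w(z)$. Shortenings preserve values, so $z|_{I_i}$ and $v_i$ have the same endpoints in $\Gamma$. For $i\ge1$, the steps of $v_i$ outside its children are still present in $z$, at their original vertices. We sum over the choices of $(I_i,v_i)$ in order of increasing $i$.

*The active node.* When step 2 begins at $v_0$, its subword consists of at most two original steps and at most two tight words. Each tight word joins the endpoints of an arch of length at most $n$. By Lemma 9(a) and (3), $|I_0|=O(\log(n+2))$. There are at most $(n+1)^2$ choices of $I_0$. Given $I_0$, the choices of $v_0$ have weight at most $U(0)$. So the sum of $R_0$ is at most $(n+2)^C$.

*One step up.* Suppose that $I_i$ and $v_i$ are given, and that $v_i$ is not the root. The step of $z$ just before $I_i$ is flat if $v_i$ is an only child, up if it is a left child, and down if it is a right child. So we can read the case from $z$. For an only child, $I_{i+1}$ and $v_{i+1}$ are determined, and $R_{i+1}=R_i$.

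Otherwise, the sibling of $v_i$ occupies an interval $J$ that is separated from $I_i$ by one down-step. One end of $J$ is therefore known. There are two possibilities.

- *The sibling has not been processed.* Then $J$ is determined: it extends away from $I_i$ for as long as $z$ stays at or above the level of the known end. Indeed, a left child is preceded by the up-step of its parent. A right child is followed by the down-step of an ancestor, or by the end of the word. So there is at most one choice, and it has $R_{i+1}=R_i$.
- *The sibling has been contracted.* Then its height is at least that of $v_i$, which is at least $i$. Also, $z|_J$ is tight. The length $\ell$ of $J$ determines $J$, and hence the endpoints of the sibling. By (3), these are at distance at least $\ell/2-2\delta$. The sum of $R_{i+1}/R_i$ over these choices is at most
$$\sum_{\ell\ge0}\rho^{-\ell}\,Q^{2\delta-\ell/2}\,U(i)\le\frac{C}{i+1},$$
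by Theorem 11 and the inequality $\sqrt Q\ge e/\rho$.

Altogether,
$$\sum_x\frac{w(x)}{w(z)}\le(n+2)^C\sum_{p=0}^{n}\ \prod_{i=0}^{p-1}\Big(1+\frac C{i+1}\Big)\le(n+2)^{C'}.\qquad∎$$

### 5.2. Path construction

We now allow elementary groups again. Put $\Lambda=\lceil\log L\rceil$. Our aim is the following lemma.

**Lemma 13.** *There is an integer constant $K$ with the following property. Let $2\le n\le L-K\Lambda$ and $\|g\|\le n$. Then all ordered pairs $x,y\in\Omega_{n,g}$ can be joined by sequences of words, called routes, so that:*

(i) *each route has at most $L^K$ steps, each of which is a replacement of size $K\Lambda$;*

(ii) *each word on a route has length at most $n+K\Lambda$;*

(iii) *each word lies on the routes of at most $L^K|\Omega_{L,g}|$ pairs.*

We construct the routes and check (i) and (ii) here, and prove (iii) in Section 5.3. None of the implied constants depends on $K$, which is chosen at the end.

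The schedule comes from a discrete form of the mountain climbing theorem (see [GPY89]). An *arc* of a cycle is a set of consecutive positions, possibly empty or the whole cycle.

**Lemma 14.** *Let $\xi_1,\dots,\xi_N\in[-B,B]$ be placed around a cycle, with sum zero. There is a sequence of at most $(N+1)^2$ arcs, from the empty arc to the whole cycle, such that consecutive arcs differ in one position and every arc $E$ satisfies $|\sum_{t\in E}\xi_t|\le B$.*

*Proof.* Let $\phi:\mathbb Z\to\mathbb R$ be the $N$-periodic function of partial sums. Take a maximum point $s_0$ and a minimum point $t_0\in[s_0,s_0+N]$. A point $(s,t)$ of the grid $[t_0-N,s_0]\times[s_0,t_0]$ represents the arc $(s,t]$, whose sum is $F(s,t)=\phi(t)-\phi(s)$. We need a grid path from $(s_0,s_0)$ to $(t_0-N,t_0)$ on which $|F|\le B$.

These two corners divide the boundary of the grid into two parts. We have $F\le0$ on one part and $F\ge0$ on the other. If the required path did not exist, planar duality would give a path of king's moves from one part to the other on which $|F|>B$. A king's move changes $F$ by at most $2B$, so $F$ could not change sign along that path. This is a contradiction. ∎

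Let $X_0,\dots,X_n$ and $Y_0,\dots,Y_n$ be the vertices of $x$ and $y$. To *join* a list of paths means to start at $1$, traverse the paths in order and finish at $g$, crossing every gap by the fixed geodesic. We call these geodesics *connectors*.

**Non-elementary groups.** Let $g_0,\dots,g_D$ be the vertices of $[1,g]$, and put $\Delta=\delta\log_2n+1$. For $0\le i\le D$, let $t_i$ be the first time at which $x$ is within $\Delta$ of $\{g_i,\dots,g_D\}$. Put $t_{D+1}=n$. Then $0=t_0\le t_1\le\dots\le t_{D+1}$, and
$$d(X_{t_i},g_i)\le2\Delta\qquad(0\le i\le D).\tag{8}$$
To see this, follow $x$ until time $t_i$, and then follow a geodesic to a nearest vertex of $\{g_i,\dots,g_D\}$. The added geodesic has length at most $\min\{\Delta,n-t_i\}$. By Fact 4(a), some vertex of the combined path is within $\Delta$ of $g_i$. By the choice of $t_i$, this vertex lies on the added geodesic, which gives (8).

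The times $t_i$ cut $x$ into *pieces* $x_0,\dots,x_D$. Cut $y$ into $y_0,\dots,y_D$ by the same rule. The endpoints of $x_i$ and $y_i$ are all within $O(\Lambda)$ of $g_i$.

Let $\hat x_i$ be $x_i$ followed by the geodesic back to its starting vertex. It is a loop of length $\alpha_i=|x_i|+O(\Lambda)$, and $\alpha_i\le2n$. Define $\hat y_i$ and its length $\beta_i$ likewise. The contraction of Section 5.1 applies to these loops as words.

For $\lambda\in[0,1]^{D+1}$, the *hybrid* $H(\lambda)$ is obtained by joining the following paths, for $i=0,\dots,D$ in order:

- if $\lambda_i=0$, the piece $x_i$, in its original position in the Cayley graph;
- if $\lambda_i=1$, the piece $y_i$, in its original position;
- otherwise, the loop $\hat x_i^{(\lfloor(1-\lambda_i)\alpha_i\rfloor)}$ based at the start of $x_i$, and then the loop $\hat y_i^{(\lfloor\lambda_i\beta_i\rfloor)}$ based at the start of $y_i$.

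Thus $H(0,\dots,0)=x$ and $H(1,\dots,1)=y$.

Give each index $i$ a block of $n$ consecutive positions on a cycle of length $(D+1)n$. Place the number $(|y_i|-|x_i|)/n$ at each position of this block. These numbers sum to zero, so Lemma 14 applies with $B=1$. For each of its arcs, let $\lambda_i$ be the fraction of block $i$ that lies in the arc.

The vector $\lambda$ has at most two fractional entries, and its other entries form at most three constant runs. There is no gap inside a run. Hence $H(\lambda)$ has $O(1)$ non-empty connectors, each of length $O(\Lambda)$, and
$$|H(\lambda)|=\sum_i\big((1-\lambda_i)|x_i|+\lambda_i|y_i|\big)+O(\Lambda)=n+O(\Lambda).\tag{9}$$

Between consecutive arcs, one entry $\lambda_i$ changes by $1/n$. Each of its two loops then changes by at most two shortenings or inverse shortenings. When $\lambda_i$ leaves or reaches $0$, we also exchange $x_i$ with the pair consisting of $\hat x_i$ and an empty loop. This leaves $x_i$ in place and alters only stretches of length $O(\Lambda)$ next to it, keeping their endpoints. The same applies to $y_i$ when $\lambda_i$ leaves or reaches $1$.

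Consecutive hybrids are therefore joined by $O(1)$ replacements of size $O(\Lambda)$. These form the route, and (i) and (ii) hold.

**Elementary groups.** If $\Gamma$ is infinite, take an infinite cyclic subgroup $\langle\zeta\rangle$ of finite index. Write each element as $h=\zeta^{\nu(h)}\tau$, with $\tau$ in a fixed finite transversal. If $\Gamma$ is finite, put $\zeta=1$ and $\nu=0$. In both cases, $\nu$ changes by $O(1)$ along an edge, and two elements whose values of $\nu$ differ by $O(1)$ are at distance $O(1)$.

Apply Lemma 14 to
$$\xi_t=\big(\nu(Y_t)-\nu(Y_{t-1})\big)-\big(\nu(X_t)-\nu(X_{t-1})\big),\qquad1\le t\le n.$$
For an arc $E$, take the steps of $y$ at the times in $E$, and the steps of $x$ at the other times. They form at most three runs. Translate every run after the first by a power of $\zeta$, so that $\nu$ has no jump between runs. The last run then ends within $O(1)$ of $g$. Let $H(E)$ be the join of the translated runs. Its connectors have bounded length.

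For consecutive arcs $E$ and $E'$, the paths $H(E)$ and $H(E')$ are within $O(1)$ of each other at corresponding times. We pass from one to the other through the words that follow $H(E')$ up to time $t$, cross over by a geodesic, and then follow $H(E)$. This takes $O(n)$ replacements of bounded size, so (i) and (ii) hold. Apart from connectors, $H(E)$ and $H(E')$ use the same letters at all times but one. So every intermediate word is within $O(1)$ bounded edits of $H(E)$.

### 5.3. Bound the congestion

*Proof of Lemma 13(iii).* Every word on a route is within $O(1)$ edits of size $O(\Lambda)$ of a hybrid on that route. By (7), it suffices to count the pairs $(x,y)$ for which a given word $z$ is a hybrid. We encode each such pair by a word of $\Omega_{L,g}$ and a record that takes $L^{O(1)}$ values.

Suppose that $\Gamma$ is non-elementary and $z=H(\lambda)$. By Lemma 12, for each loop $z'$ and each $\alpha\le2L$, we can fix an injective labelling of the loops of length $\alpha$ that contract through $z'$. A label consists of a *remainder loop* of length $\alpha-|z'|$ and a positive integer that is at most $L^{O(1)}$.

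Form a complementary word $z^*$ by joining the following paths in order:

- the piece $y_i$, if $\lambda_i=0$;
- the piece $x_i$, if $\lambda_i=1$;
- otherwise, the remainder loops of $\hat x_i$ and $\hat y_i$ relative to their contractions in $z$, based at the starts of $x_i$ and $y_i$.

This word has value $g$. As in (9),
$$|z^*|=\sum_i\big(\lambda_i|x_i|+(1-\lambda_i)|y_i|\big)+O(\Lambda)=n+O(\Lambda).$$
For $K$ large, we can pad $z^*$ with letters $1$ to an element of $\Omega_{L,g}$.

The record contains the arc and the lengths of all runs, loops and connectors in $z$ and $z^*$. For each fractional index $i$, it also contains $|x_i|$, $|y_i|$ and the two integers from the labels. These are $O(1)$ integers of polynomial size.

From $z$, $z^*$ and the record, we read off both $x$ and $y$ on every run. At a fractional index, we read off the contracted loops and the labels. These determine $\hat x_i$ and $\hat y_i$, and hence their prefixes $x_i$ and $y_i$. So the encoding is injective.

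If $\Gamma$ is elementary and $z=H(E)$, take $z^*=H(E^c)$. The complementary arc also has bounded sum, so $|z^*|=n+O(1)$. Record $E$ and the lengths of the connectors. Each letter of $x$ and $y$ then appears at a known position of $z$ or $z^*$. ∎

It remains to pass from routes to window moves.

*Proof of Theorem 1.* Put $n=L-3K\Lambda$. For large $L$, Lemma 5 takes each $x\in\Omega_{L,g}$ to a word $x'\in\Omega_{n,g}$ by shortenings within one subword of length $O(\Lambda)$. Given $x,y\in\Omega_{L,g}$, go from $x$ to $x'$, follow the route from $x'$ to $y'$, and then go back from $y'$ to $y$. We refine this sequence twice.

First, consider a replacement $uav\to ubv$ on the route. Grow the word $uab^{-1}bv$ from $uav$, inserting one cancelling pair at a time. Each pair is created by two inverse shortenings, through the letter $1$. Then shorten the loop $ab^{-1}$ until it is empty, using Fact 4(b). By Lemma 13(i) and (ii), no word in this process is longer than $n+3K\Lambda=L$. Every step of the sequence is now a shortening or the inverse of one.

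Second, pad every word on the right with letters $1$ to length $L$. To carry out a shortening $a\to a'$, make the window move $a\to a'1$. Then carry the new letter $1$ to the padding by swaps of adjacent letters, each of which is a window move. For an inverse shortening, reverse these moves. We obtain a sequence of $L^{O(1)}$ window moves from $x$ to $y$.

Suppose that $\omega\in\Omega_{L,g}$ lies on this sequence. After deleting some of its trailing letters $1$, we have a word within $O(1)$ edits of size $O(\Lambda)$ of some word $z$ on the route from $x'$ to $y'$. So $\omega$ leaves $L^{O(1)}$ possibilities for $z$, by (7). Each $z$ leaves at most $L^K|\Omega_{L,g}|$ possibilities for $(x',y')$, by Lemma 13(iii). Each of these leaves $L^{O(1)}$ possibilities for $(x,y)$, again by (7).

Theorem 3 now gives $t_{\rm rel}\le L^{O(1)}$, and (1) gives $t_{\rm mix}\le L^{O(1)}$. ∎

## 6. Slow mixing with a quadratic Dehn function

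A word in a product of two free groups is an alignment of two strings. We choose generators that favour matching letters, and two strings that have two good alignments far from each other.

*Proof of Theorem 2.* Let $F$ be the free group on $a,b$. Put $S_0=\{1,a^{\pm1},b^{\pm1}\}$ and $q=2\cdot75^{51}$, and define
$$\Gamma=F\times F\times\mathbb Z/q\mathbb Z,\qquad S=\big\{(s,s',c)\in S_0\times S_0\times\mathbb Z/q\mathbb Z:\ s=s'\text{ or }c\in\{0,\pm1\}\big\}.$$
The group acts properly and cocompactly on a product of two trees, and it contains $\mathbb Z^2$. So its Dehn function is quadratic [BH99]. For $m$ a multiple of $10$, put
$$u=(a^mb^m)^{25},\qquad v=(b^ma^m)^{25},\qquad g=(u,v,0),\qquad L=51m.$$
Then $\|g\|=50m$. A word of $\Omega_{L,g}$ consists of words $x,y\in S_0^L$ with values $u,v$, together with $L$ residues that sum to zero. Fix $r\ge q$, and take $m\ge20r$.

*The diameter.* Every residue is a sum of $r-1$ elements of $\{0,\pm1\}$. So any change of $x$ or $y$ inside a window that preserves its value extends to a window move. The rules $1s\to s1$ and $ss^{-1}\to11$ bring $(x,y)$ to $(u1^m,v1^m)$ in $O(L^2)$ moves. Two words with the same $(x,y)$ are joined by at most $L$ further moves, which correct the residues from left to right.

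*Two large sets.* Let $\chi:F\to\mathbb Z$ be the homomorphism with $\chi(a)=\chi(b)=1$. Put $T=L/2$ and
$$\Phi=\chi(x_1\cdots x_T)-\chi(y_1\cdots y_T).$$
The pair $(u1^m,1^mv)$ has $\Phi=m$, and the pair $(1^mu,v1^m)$ has $\Phi=-m$. In both pairs, $x_t=y_t$ at $49m$ times $t$. Hence each of the sets $\{\Phi>0\}$ and $\{\Phi\le0\}$ contains at least $q^{49m-1}$ words.

*The bottleneck.* We claim that if $|\Phi|\le m/5$, then $x_t\ne y_t$ at $3m$ or more times $t$.

The word $x$ is obtained from $u$ by inserting loops of total length $m$. Fix such a description, and let $i(t)$ count the inserted letters among the first $t$ letters of $x$. Define $j(t)$ in the same way for $y$, and write $i=i(T)$ and $j=j(T)$.

At most one inserted loop is unfinished at time $T$. So $\chi(x_1\cdots x_T)$ differs from $T-i$ by at most $\min\{i,m-i\}$, and similarly for $y$. It follows that $|\Phi|\ge2|i-j|-m$, and thus $|i-j|\le3m/5$. Therefore $\max\{i,j\}\le4m/5$ or $\min\{i,j\}\ge m/5$.

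In the first case consider the times $t\le T$, and put $c=0$. In the second consider the times $t>T$, and put $c=m/5$. Throughout the chosen half, $i(t)$ and $j(t)$ lie in $[c,c+4m/5]$.

At least $5m$ times $t$ in that half satisfy $t-c\in(pm+4m/5,\ pm+m]$ for some integer $p$. At such a time, $t-i(t)$ and $t-j(t)$ both lie in $(pm,\ pm+m]$. On this block, $u$ and $v$ are powers of different letters. So $x_t\ne y_t$, unless one of the two is an inserted letter. There are only $2m$ inserted letters, which proves the claim.

By the claim, the number of words with $|\Phi|\le m/5$ is at most
$$25^L\,3^L\,q^{48m}=2^{-m}q^{49m}.$$
A window move changes $\Phi$ by at most $4r\le m/5$. So every move between $\{\Phi>0\}$ and $\{\Phi\le0\}$ starts at one of these words. Applying (2) to the smaller of the two sets gives $t_{\rm mix}\ge2^m/(4q)$. ∎
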